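\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

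\begin{document}

\title{Frobenius splitting and Wieferich primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how $F$-purity varies among the reductions of a fixed ring of
characteristic zero. We prove three results. a) Dense $F$-pure type is
not an intrinsic property of a singularity: there is a three
dimensional local domain which has it over $\Q(t)$ and does not have it
over $\Q$. b) The $F$-pure reductions of a ring can be Zariski dense
and yet have density zero. c) There are a graded domain and a
projective surface over $\Z[1/2]$ whose reductions modulo $p$ are
Frobenius split exactly when $2^{p-1}\equiv1\pmod{p^2}$. All the
examples come from the del Pezzo surface of degree five by identifying
two points.
\end{abstract}

\maketitle

\section{Introduction}

A ring of characteristic $p>0$ is called $F$-pure if its Frobenius map
is pure. The notion is due to Hochster and Roberts \cite{HR}, and its
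global form is the Frobenius splitting of Mehta and Ramanathan
\cite{MR}. A ring of characteristic zero is of dense $F$-pure type if a
Zariski dense set of its reductions is $F$-pure. No normality is
required in these definitions. Many of the basic examples, such as
Stanley--Reisner rings and unions of Schubert varieties, are neither
normal nor Cohen--Macaulay.

A central problem in the subject is to identify the singularities of
characteristic zero which correspond to a given class defined by
Frobenius (see the survey \cite{TW}). A normal $\Q$-Gorenstein ring of
dense $F$-pure type is log canonical, by Hara and Watanabe \cite{HW}.
Takagi \cite{Ta} deduced the converse from the weak ordinarity
conjecture of Musta\c{t}\u{a} and Srinivas \cite{MS}. Under the same
conjecture, dense $F$-injective type is equivalent to the Du Bois
property, and here no hypothesis of normality is needed \cite{Sch,BST}.
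For $F$-purity there are candidates in two further cases. One allows a
boundary divisor when the ring is normal \cite{SS}, and one uses
semi-log canonical singularities when it is demi-normal \cite{MiS}.
Yamaguchi \cite{Ya} has defined a characteristic zero version of
$F$-purity by means of ultraproducts, and has compared it with dense
$F$-pure type for $\Q$-Gorenstein rings. For general reduced rings no
geometric counterpart has been found.

We show that there is none (see Theorem~\ref{intrinsic}). Any
description in terms of resolutions, valuations or differential forms
of the kind above would depend only on the local ring. We exhibit a
local domain which is essentially of finite type over both $\Q(t)$ and
$\Q$. Over the first field it is of dense $F$-pure type, and over the
second none of its reductions is $F$-pure.

A second problem concerns the size of the set of $F$-pure reductions.
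In the log canonical case this set is controlled by ordinarity, and
ordinary reductions are expected to have positive density. We show (see
Theorem~\ref{density}) that in general the $F$-pure reductions can be
Zariski dense and of density zero.

Both results come from an exact criterion for one family of surfaces.
Blow up four points of the plane, and then identify two further points,
in a position depending on a parameter $t$. We prove (see
Theorem~\ref{main}) that the resulting surface, and a cone over it, are
Frobenius split if and only if
\[ t+\frac{t^2}{2}+\dots+\frac{t^{p-1}}{p-1}=0 . \]
For $t=2$ this says that $p$ is a Wieferich prime (see
Theorem~\ref{wieferich}). Ordinarity plays no part here. For all $p$
and $t$ the normalization of the surface is ordinary and Frobenius
split, and the cone is $F$-injective.

The necessity of the condition is proved by applying a splitting to the
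polynomial which describes addition of Witt vectors of length two. This
idea comes from the canonical lifting modulo $p^2$ of a Frobenius split
scheme (see \cite{Zd,AZ}). The cocycle identity we use is the one
behind Kontsevich's functional equation for the truncated logarithm
\cite{Ko}. For the sufficiency we write down a splitting, using the
usual criterion for extending splittings to a blow-up \cite{LMP,JR}.

The closest earlier results known to us are of two kinds. Fedder
\cite{Fe} and Singh \cite{Si} showed that $F$-purity does not deform.
Brenner and Katzman \cite{BrK}, and Brenner and Monsky \cite{BrM},
showed that membership in tight closure can depend on the prime, and on
whether a parameter is algebraic.

Our rings are not normal and do not satisfy Serre's condition $S_2$.
They therefore say nothing about the conjectured correspondence for
normal or demi-normal rings. In the last section we record what remains
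open.

\section{Preliminaries}

\subsection{Frobenius splittings}\label{splittings}
A \emph{splitting} of a ring $B$ of characteristic $p$ is an additive
map $\phi:B\to B$ such that
\[ \phi(a^pb)=a\phi(b),\qquad \phi(1)=1 . \]
A splitting of a scheme is an endomorphism of the structure sheaf with
the same properties. It is \emph{compatible} with a closed subscheme if
it preserves the ideal sheaf. A ring or scheme with a splitting is
called \emph{$F$-split}. Every field $k$ of characteristic $p$ is
$F$-split, since there is a $k^p$-linear retraction $k\to k^p$. We use
the following standard facts (see \cite{HR,MR,BK}).

A Noetherian ring whose Frobenius is finite is $F$-pure if and only if
it is $F$-split. Let $B=\bigoplus_{n\ge0}B_n$ be finitely generated
over a field $B_0=k$ with $[k:k^p]<\infty$. Then $B$ is $F$-split if
and only if its localization at $B_+$ is. Indeed, the image of the
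evaluation map $\Hom_B(F_*B,B)\to B$ is a homogeneous ideal whose
formation commutes with localization.

If a graded ring $B$ has a splitting, then by taking homogeneous
components we obtain one which maps $B_{pn}$ to $B_n$ and kills the
other degrees. Such a splitting induces a splitting of $\Proj B$.

A splitting $\phi$ of an integral scheme extends to the function field,
and satisfies
\begin{equation}\label{divisor}
 \phi(\cO(pD))\subset\cO(D)
\end{equation}
for every Cartier divisor $D$. Finally, an ample line bundle on an
$F$-split projective variety has no higher cohomology.

\subsection{Dense $F$-pure type}
Let $K$ be a field of characteristic zero, $B$ a finitely generated
$K$-algebra, and $\fp$ a prime of $B$. A \emph{model} consists of a
finitely generated subring $A\subset K$, a finitely generated
$A$-algebra $B_A$, and an ideal $\fp_A$, which give $B$ and $\fp$ on
tensoring with $K$. For a closed point $\mu$ of $\Spec A$ we write
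$B_\mu$ and $\fp_\mu$ for the reductions.

\begin{definition}
The ring $B$ is of \emph{dense $F$-pure type} over $K$ if $B_\mu$ is
$F$-pure for a Zariski dense set of closed points $\mu$. The local ring
$B_\fp$ is of dense $F$-pure type over $K$ if, for a Zariski dense set
of closed points $\mu$, the ring $B_\mu$ is $F$-pure at the generic
points of $V(\fp_\mu)$.
\end{definition}

For a given $K$-algebra this does not depend on the model (see
\cite[Remark 2.5]{MS} and \cite[\S2]{Ya}). In our examples $\fp_\mu$ is
always prime.

\subsection{The plane blown up in four points}
Let $k$ be a field and let $t\in k^*$. In $\PP^2_k$, with coordinates
$(x:y:z)$, consider the points
\[ e_1=(0:0:1),\quad e_2=(1:0:1),\quad e_3=(0:1:1),\quad e_4=(1:t:1). \]
No three of them are collinear. Their blow-up $Y$ is therefore a del
Pezzo surface of degree five. We denote the exceptional curves by $E_i$
and the homogeneous ideal of $e_i$ by $I_i$. The anticanonical ring of
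$Y$ is
\[ T=\bigoplus_{n\ge0}T_n,\qquad
 T_n=H^0(Y,\omega_Y^{-n})=k[x,y,z]_{3n}\cap I_1^n\cap\dots\cap I_4^n . \]

Suppose that $k$ has characteristic $p$, and fix a splitting $\tau$ of
$k$. Define an additive map $\Tr$ on $k[x,y,z]$ by
\[ \Tr(c\,x^{pi+p-1}y^{pj+p-1}z^{pl+p-1})=\tau(c)\,x^iy^jz^l, \]
and by zero on the multiples of all other monomials. It satisfies
$\Tr(u^pf)=u\Tr(f)$. The next lemma is a case of the blow-up criterion
of \cite{LMP} (see also \cite[\S4]{JR}). We include the proof since we
need the formula.

\begin{lemma}\label{blowup}
Let $g$ be a form of degree $3p-3$ in which $(xyz)^{p-1}$ has
coefficient $1$. Suppose that $g\in I_i^{p-1}$ for all $i$. For
$f\in T_n$, put $\phi_g(f)=\Tr(gf)$ if $p$ divides $n$, and
$\phi_g(f)=0$ otherwise. Then $\phi_g$ is a splitting of $T$.
\end{lemma}

\begin{proof}
We have $\Tr(g)=1$, so we need only check that $\phi_g$ maps $T_{pn}$
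to $T_n$. Let $f\in T_{pn}$. Then $\Tr(gf)$ has degree $3n$. As $I_i$
is generated by two elements,
\[ gf\in I_i^{pn+p-1}\subset (I_i^n)^{[p]}, \]
and hence $\Tr(gf)\in I_i^n$.
\end{proof}

Taking $g=(xy(x-z))^{p-1}$, we see that $T$ and $Y$ are always
$F$-split. We have $H^i(Y,\omega_Y^{-n})=0$ for $i>0$ and $n\ge0$, as
is also true in characteristic zero. By Serre duality
$H^1(Y,\omega_Y^{n})=0$ for every integer $n$. Thus $T$ is
Cohen--Macaulay of dimension three.

\subsection{Identifying two points}
Put $P=(1:0:0)$ and $Q=(0:1:0)$, and regard these as points of $Y$. For
a form $f$ we write $f(P)=f(1,0,0)$ and $f(Q)=f(0,1,0)$.

\begin{definition}\label{ring}
Let $R=R(k,t)$ be the graded subring of $T$ given by
\[ R_n=\{f\in T_n : f(P)=f(Q)\}, \]
and let $X=X(k,t)=\Proj R$.
\end{definition}

These rings form a flat family over $\Lambda=\Z[t,t^{-1}]$.

\begin{lemma}\label{family}
There is a finitely generated flat graded $\Lambda$-algebra $\cR$, with
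$\cR_0=\Lambda$, such that $\cR\otimes_\Lambda k=R(k,t)$ for every
field $k$ and every $t\in k^*$. The ring $T$ is finite over $R$.
\end{lemma}

\begin{proof}
Blow up the four disjoint sections $e_i$ of $\PP^2_\Lambda$, and let
$\cT$ be the relative anticanonical ring. It is finitely generated. By
the vanishing above, each $\cT_n$ is a projective $\Lambda$-module
whose formation commutes with base change. The cubics
\[ f_1=x^2(x-z),\qquad f_2=y^2\bigl((1-t)x+y-z\bigr) \]
lie in $\cT_1$. Their values at $(P,Q)$ are $(1,0)$ and $(0,1)$.

For $n\ge1$ the map $f\mapsto f(P)-f(Q)$ from $\cT_n$ to $\Lambda$
sends $f_1(f_1+f_2)^{n-1}$ to $1$. Its kernel $\cR_n$ is therefore a
direct summand, and commutes with base change. We also obtain
$\cT=\cR+\cR f_1$. So $\cR$ is finitely generated by the Artin--Tate
lemma.
\end{proof}

Thus $R$ is a domain of dimension three. The homogeneous elements of
$T$ vanishing at $P$ and $Q$ span an ideal of both $T$ and $R$. Hence
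the finite map $Y\to X$ is an isomorphism away from $P$ and $Q$. Let
$B'\subset B$ be the coordinate rings of the affine open sets
$f_1+f_2\neq0$ in $X$ and in $Y$. Then
\[ B'=\{b\in B: b(P)=b(Q)\}. \]
So $X$ is the surface obtained from $Y$ by identifying $P$ with $Q$.

The following lemma is the standard conductor argument (compare
\cite[\S1.2]{BK} and \cite{MiS}).

\begin{lemma}\label{conductor}
Every splitting of $X$ extends to a splitting of $Y$ which is
compatible with $P$ and with $Q$.
\end{lemma}

\begin{proof}
Extend the splitting $\phi$ to the function field. It suffices to show
that it preserves $B$ and the maximal ideals $\fm_P$ and $\fm_Q$. The
ideal $\fc=\fm_P\cap\fm_Q$ is the largest ideal of $B$ contained in
$B'$.

Let $c\in\fc$ and $b\in B$. Then $b\phi(c)=\phi(b^pc)\in B'$, which
shows that $\phi(\fc)\subset\fc$. It follows that
$c\phi(b)=\phi(c^pb)\in\fc$. Hence $\phi(b)$ is integral over the
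normal ring $B$, and lies in $B$.

Finally choose $b$ with $b(P)=1$ and $b(Q)=0$. For $a\in\fm_P$ we have
$b\phi(a)=\phi(b^pa)\in\fc$, so $\phi(a)\in\fm_P$. The same argument
applies to $Q$.
\end{proof}

We next check that the usual cohomological obstructions to splitting
vanish throughout the family.

\begin{proposition}\label{injective}
Let $k$ be a perfect field of characteristic $p$ and let $t\in k^*$.
Then $Y$ is ordinary, and the local ring of $R$ at $\fm=R_+$ is
$F$-injective.
\end{proposition}

\begin{proof}
A smooth projective $F$-split surface is ordinary \cite[\S2]{JR}, which
gives the first assertion.

For the second, the map $f\mapsto (f(P)-f(Q))\sigma^n$ on $T_n$
identifies $T/R$ with the ideal $\sigma k[\sigma]$ of a polynomial
ring. This identification is compatible with Frobenius. As $T$ is
Cohen--Macaulay, the only nonzero local cohomology groups of $R$ are
\[ H^2_\fm(R)\simeq H^1_\fm(T/R)\simeq
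 k[\sigma,\sigma^{-1}]/\sigma k[\sigma],
 \qquad H^3_\fm(R)\simeq H^3_\fm(T). \]
Frobenius is visibly injective on the first. It is injective on the
second because $T$ is $F$-split.
\end{proof}

\section{Frobenius splitting and the truncated logarithm}

\subsection{The truncated logarithm}
Consider the polynomials
\[ \ell_p(t)=\sum_{m=1}^{p-1}\frac{t^m}{m}\in\F_p[t],\qquad
 W(a,b)=\frac{(a+b)^p-a^p-b^p}{p}\in\Z[a,b]. \]
We have $W(a,0)=W(0,b)=0$ and
\begin{equation}\label{cocycle}
 W(a,b)+W(a+b,c)=W(a,b+c)+W(b,c),
\end{equation}
since both sides are equal to $((a+b+c)^p-a^p-b^p-c^p)/p$. The
congruence $\frac1p\binom pm\equiv(-1)^{m-1}/m \pmod p$, for $0<m<p$,
gives
\begin{equation}\label{log}
 W(-t,1)\equiv-\ell_p(t)\pmod p .
\end{equation}

\subsection{A splitting criterion}
All our applications rest on the following result. The field is allowed
to be imperfect, and this will be needed.

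\begin{theorem}\label{main}
Let $k$ be a field of characteristic $p>0$ and let $t\in k^*$. The
following are equivalent.
\begin{enumerate}
\item $\ell_p(t)=0$.
\item The ring $R(k,t)$ is $F$-split.
\item The surface $X(k,t)$ is $F$-split.
\item The surface $Y$ has a splitting compatible with $P$ and with $Q$.
\end{enumerate}
\end{theorem}

\begin{remark}
The following picture explains the condition, and is not used in the
proof. A splitting determines a lifting modulo $p^2$, together with
liftings of all effective divisors \cite{Zd,AZ}. The points $P$ and $Q$
are the horizontal and vertical directions in the affine plane $z=1$.
Compatibility with them makes the slopes of the lifted lines
Teichm\"uller representatives. The lines $e_2e_3$, $e_1e_4$ and
$e_3e_4$ have slopes $-1$, $t$ and $t-1$, and the incidences of the
configuration make the third slope the sum of the first two. So one
expects the relation $[t-1]=[t]+[-1]$ in $W_2(k)$, which is condition
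(1).
\end{remark}

The proof uses two lemmas. The first gives the obstruction.

\begin{lemma}\label{necessary}
If $Y$ has a splitting $\phi$ compatible with $P$ and with $Q$, then
$\ell_p(t)=0$.
\end{lemma}

\begin{proof}
Let $H$ be the pull-back to $Y$ of the line $z=0$. For a form $w$ of
degree $p$ put
\[ \Phi(w)=z\,\phi(w/z^p)=x\,\phi(w/x^p)=y\,\phi(w/y^p). \]
The map $\Phi$ is additive. By \eqref{divisor} with $D=H$, its values
are linear forms. By \eqref{divisor} with $D=H-E_i$,
\begin{equation}\label{vanish}
 w\in I_i^p\quad\Longrightarrow\quad\Phi(w)\in I_i .
\end{equation}
The function $w/x^p-w(P)$ is regular at $P$ and vanishes there, and so
the same holds for its image under $\phi$. Arguing in the same way at
$Q$, we get
\begin{equation}\label{values}
 \Phi(w)(P)=\phi(w(P)),\qquad \Phi(w)(Q)=\phi(w(Q)).
\end{equation}
On the right, $\phi$ acts on $k=H^0(Y,\cO_Y)$.

Now set
\begin{align*}
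 w_1&=W(tx,\;y-tx), & w_2&=W(y,\;x-z),\\
 w_3&=W(tx,\;(1-t)x+y-z), & w_4&=W(y-tx,\;x-z).
\end{align*}
Both arguments of $w_i$ vanish at $e_i$, so $w_i\in I_i^p$. The
identity \eqref{cocycle}, applied to $(tx,\,y-tx,\,x-z)$, gives
\[ w_1+w_2=w_3+w_4 . \]
In each $w_i$ one of the two arguments vanishes at $Q$, so $w_i(Q)=0$.
Moreover $w_2(P)=W(0,1)=0$, and $w_4(P)=W(-t,1)=-\ell_p(t)$ by
\eqref{log}.

Let $a\in k$, and write $\Phi(aw_i)=\alpha_ix+\beta_iy+\gamma_iz$. By
\eqref{values},
\[ \beta_1=\beta_2=\beta_3=\beta_4=0,\qquad \alpha_2=0,\qquad
 \alpha_4=-\phi(a\ell_p(t)). \]
By \eqref{vanish},
\[ \gamma_1=0,\qquad \alpha_2+\gamma_2=0,\qquad \beta_3+\gamma_3=0,
 \qquad \alpha_4+t\beta_4+\gamma_4=0 . \]
Thus $\gamma_1=\gamma_2=\gamma_3=0$. Since
$\gamma_1+\gamma_2=\gamma_3+\gamma_4$, we get $\gamma_4=0$ and then
$\alpha_4=0$. So $\phi(a\ell_p(t))=0$ for every $a\in k$. As
$\phi(1)=1$, this forces $\ell_p(t)=0$.
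\end{proof}

The second lemma shows that there is no further obstruction.

\begin{lemma}\label{sufficient}
Suppose that $\ell_p(t)=0$. Then there are forms $U$ and $V$, of
degrees $2p-3$ and $p-3$, such that
\[ g=(xyz)^{p-1}+z^pU+(xy)^pV \]
lies in $I_i^{p-1}$ for $i=1,2,3,4$.
\end{lemma}

\begin{proof}
Since $\ell_2(t)=t\ne0$, the prime $p$ is odd. We work in the affine
plane $z=1$. Put $v=x-1$ and $s=y-t$, so that $(s,v)$ is the maximal
ideal of $e_4$. Define
\[ h=\sum_{m=1}^{p-1}\frac{(-1)^m\,t^{p-1-m}}{m}\;y^m\,v^{p-1-m},
 \qquad G=(xy)^{p-1}+x^{p-2}h . \]

We first check that $x^{p-2}h$ has multiplicity at least $p-1$ at
$e_1$, $e_2$ and $e_3$. At $e_2$ this holds because $h$ is a form of
degree $p-1$ in $y$ and $v$, which both vanish there. At $e_1$ and
$e_3$ we have $x=0$, so it is enough that $h$ vanish. It vanishes at
$e_1$ because $y$ divides $h$. At $e_3$ we have $y=1$ and $v=-1$, so
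\[ h(e_3)=\sum_{m=1}^{p-1}\frac{t^{p-1-m}}{m}=-\frac{\ell_p(t)}{t}=0 . \]

Next we claim that the expansion of $G$ in $s$ and $v$ has no terms of
total degree $p-2$. Fix $0\le i\le p-2$, and consider the coefficient
of $s^iv^{p-2-i}$. We use the congruences
\[ \binom{p-1}{j}\equiv(-1)^j,\qquad
 \binom{p-2}{j}\equiv(-1)^j(j+1)\pmod p . \]
In $(xy)^{p-1}=(1+v)^{p-1}(t+s)^{p-1}$ the coefficient is
$-t^{p-1-i}$. In
\[ x^{p-2}y^mv^{p-1-m}=(1+v)^{p-2}(t+s)^mv^{p-1-m} \]
it is zero for $m\le i$, and for $m>i$ it is
\[ \binom mi t^{m-i}(-1)^{m-i-1}(m-i)
 =(-1)^{m-i-1}\,m\binom{m-1}{i}t^{m-i}. \]
Hence in $x^{p-2}h$ it is
\[ (-1)^{i+1}t^{p-1-i}\sum_{m=i+1}^{p-1}\binom{m-1}{i}
 =(-1)^{i+1}t^{p-1-i}\binom{p-1}{i+1}=t^{p-1-i}. \]
The two contributions cancel, and the claim follows.

Let $G_0$ be the sum of the terms of $G$ of degree at most $p-3$ in $s$
and $v$. By the claim, $G-G_0\in(s,v)^{p-1}$. Since
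$(xy)^p\equiv t^p$ modulo $(s,v)^p$, the polynomial
\[ (xy)^{p-1}+x^{p-2}h-t^{-p}(xy)^pG_0 \]
has multiplicity at least $p-1$ at $e_4$. The function $xy$ vanishes at
$e_1$, $e_2$ and $e_3$, so each of the three summands has multiplicity
at least $p-1$ at those points. Finally $x^{p-2}h$ has degree at most
$2p-3$, and $G_0$ has degree at most $p-3$. Homogenizing to degree
$3p-3$ gives a form $g$ of the required shape.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in \ref{splittings} that (2) implies (3). By
Lemma~\ref{conductor}, (3) implies (4), and by Lemma~\ref{necessary},
(4) implies (1).

Assume (1), and take $g$ as in Lemma~\ref{sufficient}. By
Lemma~\ref{blowup}, $\phi_g$ is a splitting of $T$. Let $f\in T_{pn}$.
The value $\phi_g(f)(P)$ is the coefficient of $x^{3n}$ in $\Tr(gf)$.
It is obtained by applying $\tau$ to the coefficient of
$x^{3pn}(xyz)^{p-1}$ in $gf$. Terms divisible by $y^p$ or by $z^p$ do
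not contribute, so this last coefficient is $f(P)$. Thus
\[ \phi_g(f)(P)=\tau(f(P)). \]
In the same way $\phi_g(f)(Q)=\tau(f(Q))$. Hence $\phi_g$ preserves
$R$, and (2) holds.
\end{proof}

\section{Examples}

\subsection{Two questions}
If dense $F$-pure type corresponds to some class of singularities in
characteristic zero, then at the least the following question has a
positive answer.

\begin{question}\label{q1}
Let $O$ be a reduced local ring, essentially of finite type over a
field $K$ of characteristic zero. Is the property of being of dense
$F$-pure type over $K$ determined by the ring $O$ alone?
\end{question}

The analogy with ordinary reduction suggests a second question. We
measure density by counting closed points according to the size of
their residue fields.

\begin{question}\label{q2}
Let $A\supset\Z$ be a finitely generated domain, and let $B_A$ be a
finitely generated flat $A$-algebra. Suppose that the closed points
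$\mu$ for which $B_\mu$ is $F$-pure are Zariski dense. Do they have
positive upper density?
\end{question}

These formulations of the two problems of the introduction are ours. We
show that both questions have a negative answer.

\subsection{A dense set of density zero}
Let $\Sigma$ be the set of closed points of $\Spec\Lambda$ at which the
fibre of $\cR$ is $F$-pure. By Theorem~\ref{main} this is also the set
at which the fibre of $\Proj\cR$ is $F$-split. Its points of
characteristic $p$ correspond to the irreducible factors of
$\ell_p(t)/t$.

We need the following estimate of Mit'kin \cite{Mit} and Heath-Brown
\cite{HB}: there is an absolute constant $c$ such that, for every prime
$p$, the polynomial $\ell_p$ has at most $cp^{2/3}$ zeros in $\F_p$.

\begin{theorem}\label{density}
The set $\Sigma$ is Zariski dense in $\Spec\Lambda$, and has density
zero.
\end{theorem}

\begin{proof}
The derivative $\ell_p'(t)=(t^{p-1}-1)/(t-1)$ has only simple roots. So
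every root of $\ell_p$ has multiplicity at most two, and $0$ is a
simple root. Hence $\ell_p$ has at least $(p-2)/2$ distinct roots in
$\overline\F_p^{\,*}$. A polynomial in $\Z[t]$ which vanishes on
$\Sigma$ is therefore divisible by every large prime, and so it is
zero. This proves that $\Sigma$ is Zariski dense.

Now count closed points whose residue field has at most $N$ elements.
Their total number is at least $\sum_{p\le N}(p-1)\gg N^2/\log N$.
Among those in $\Sigma$, at most $c\sum_{p\le N}p^{2/3}\le cN^{5/3}$
have prime residue field. The others have characteristic
$p\le\sqrt N$, and there are fewer than $p$ for each such $p$, so there
are at most $N$ of them. Thus $\Sigma$ has density zero.
\end{proof}

\subsection{Dependence on the ground field}
Let $O$ be the localization of $R(\Q(t),t)$ at its homogeneous maximal
ideal. It is a local domain of dimension three.

\begin{theorem}\label{intrinsic}
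The ring $O$ is essentially of finite type over $\Q(t)$ and over $\Q$.
It is of dense $F$-pure type over $\Q(t)$, and it is not of dense
$F$-pure type over $\Q$.
\end{theorem}

\begin{proof}
Over $\Q(t)$ a model is given by $(\Lambda,\cR,\cR_+)$. Its reductions
at the points of $\Sigma$ are $F$-pure, and $\Sigma$ is Zariski dense
by Theorem~\ref{density}.

The ring $O$ is also the localization of the finitely generated
$\Q$-algebra $\cR\otimes_\Z\Q$ at the prime $\cR_+\otimes_\Z\Q$. So
over $\Q$ a model is given by $(\Z,\cR,\cR_+)$. By Lemma~\ref{family},
its reduction modulo $p$ is the localization of $R(\F_p(t),t)$ at the
homogeneous maximal ideal. Now $\ell_p(t)\neq0$ in $\F_p(t)$. By
Theorem~\ref{main} and \ref{splittings}, this local ring is not
$F$-pure for any $p$.
\end{proof}

\begin{example}
The same failure can be seen over $\C$ alone. The complex fourfold
$\Spec(\cR\otimes_\Z\C)$ is a flat family of cones over $\C^*$. By
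Theorem~\ref{density}, the fibre over every transcendental number is of
dense $F$-pure type. By the proof above, no reduction of the total
space is $F$-pure at the generic point of the curve of vertices. So the
total space is not of dense $F$-pure type at any point of that curve.
\end{example}

\section{Primes of $F$-split reduction}

\subsection{Algebraic values of the parameter}
For odd $p$, the identity \eqref{log} reads
\begin{equation}\label{quotient}
 \ell_p(t)\equiv\frac{1-t^p-(1-t)^p}{p}\pmod p .
\end{equation}
Recall that $p$ is a \emph{Wieferich prime} if
$2^{p-1}\equiv1\pmod{p^2}$.

\begin{theorem}\label{wieferich}
Let $S=\cR/(t-2)$, a finitely generated graded domain over $\Z[1/2]$.
For an odd prime $p$ the following are equivalent.
\begin{enumerate}
\item The ring $S/pS$ is $F$-pure.
\item The surface $\Proj(S/pS)$ is $F$-split.
\item The prime $p$ is a Wieferich prime.
\end{enumerate}
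In particular, $S\otimes\Q$ is of dense $F$-pure type if and only if
there are infinitely many Wieferich primes.
\end{theorem}

\begin{proof}
We have $S/pS=R(\F_p,2)$ by Lemma~\ref{family}, and
$\ell_p(2)\equiv(2-2^p)/p$ by \eqref{quotient}. Now apply
Theorem~\ref{main}.
\end{proof}

By the computations in \cite{DK}, the only primes below
$6.7\times10^{15}$ at which this surface has $F$-split reduction are
$1093$ and $3511$. Other values of $t$ give other classical sets of
primes.

\begin{example}
Let $t=(1+\sqrt5)/2$. Then $t^p+(1-t)^p$ is the Lucas number $L_p$. So
the reduction at a prime above $p>5$ is $F$-split if and only if
$L_p\equiv1\pmod{p^2}$, that is, if and only if $p$ is a Wall--Sun--Sun
prime.
\end{example}

\begin{example}
Let $t$ be a primitive sixth root of unity. Then $1-t=t^{-1}$, and
$t^p+t^{-p}=1$ for $p\ge5$. So every reduction of characteristic at
least five is $F$-split.
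\end{example}

\subsection{Further questions}
Theorem~\ref{density} uses a transcendental parameter. The Wieferich
primes are expected to be infinite in number and of density zero. If
so, Theorem~\ref{wieferich} answers Question~\ref{q2} negatively over
$\Z[1/2]$ as well. We have no unconditional example over a number
field.

Our construction depends on gluing along a subset of codimension two.
This leaves the following question open.

\begin{question}
Do Questions~\ref{q1} and~\ref{q2} have positive answers for normal
rings, or more generally for rings satisfying Serre's condition $S_2$?
\end{question}

\end{document}
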